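\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Def}{Definition}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rem}{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\inj}{\mathsf{inj}}
\newcommand{\Span}{\mathsf{Span}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathbf{1}}

\begin{document}

\title{Hall modules from the Yoneda lemma}
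\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Young's theorem that a relative $2$-Segal
object determines a categorical representation of the Hall algebra of
its base. By the Yoneda lemma, the spans in a universal example have
no automorphisms other than the identity, so every coherence axiom
holds automatically. The proof applies in any $\infty$-category with
finite limits and also supplies the higher coherences.
\end{abstract}

\maketitle

\section*{Introduction}

The $2$-Segal spaces of Dyckerhoff and Kapranov \cite{DK}, called
decomposition spaces by G\'alvez-Carrillo, Kock and Tonks \cite{GKT},
explain why Hall algebras are associative. If $X_\bullet$ is
$2$-Segal, then the span
\[
X_1\times X_1\leftarrow X_2\rightarrow X_1
\]
is a coherently associative multiplication, whose linearizations
include the familiar Hall algebras. Young \cite{Y} and, independently,
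Walde \cite{W} found the corresponding notion for representations: a
relative $2$-Segal morphism $Y_\bullet\to X_\bullet$. Young's main
theorem \cite[Theorem 4.2]{Y} says that for such a morphism the span
\[
X_1\times Y_0\leftarrow Y_1\rightarrow Y_0
\]
makes $Y_0$ a module over $X_1$ in the bicategory of spans. We reprove
it as Theorem \ref{thm:main}.

The associativity and unit isomorphisms can be read off from the
lowest Segal conditions. The substance of the theorem is that they
satisfy the pentagon and triangle axioms. In \cite{Y} the pentagon is
obtained by attaching a homotopy limit to each symmetric subdivision
of a polygon and matching the eleven subdivisions of the octagon with
the coherence diagram. The triangle is left as a similar exercise.

We replace these verifications with one observation. Going once around
the pentagon gives an automorphism of $Y_3$ which is natural in
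$Y_\bullet\to X_\bullet$. The standard simplex is itself relative
$2$-Segal, so by the Yoneda lemma this automorphism comes from an
automorphism of the ordered set $\{0<1<2<3\}$. It is therefore the
identity. There is no need to compute the edges of the pentagon, and
the same reasoning settles the triangle and the axioms for the Hall
algebra itself. Proposition \ref{prop:univ} makes the word ``natural''
precise. We use only the Yoneda lemma, formal properties of limits and
the functoriality of the category of spans. No theorem about Segal
objects is assumed.

\begin{Rem}
The closest earlier argument is that of Penney \cite{P}, to whom we
owe the idea of transporting the Hall algebra from a universal
example. He uses the universal \emph{simplicial} object, on which he
explicitly constructs a lax algebra structure. We impose the Segal
conditions before passing to the universal example, and then no
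coherence data have to be constructed. For other treatments of the
algebra see \cite{DK,GKT} and, for sets, the graphical proof in
\cite{MM}. For modules see \cite{W,Ca}. Stern \cite{St} and G\"odicke
\cite{Go} classify all algebras and all modules, respectively, in
$\infty$-categories of spans. In particular, Corollary \ref{cor:higher}
is contained in \cite{Go}. We do not address the converse direction of
these classifications. What we offer as new is the proof.
\end{Rem}

\section{Relative $2$-Segal objects}

In this section we recall the definitions and construct the universal
example.

\subsection{The Segal conditions}

Let $\cC$ be an $\infty$-category with finite limits. This covers the
setting of \cite{Y}: a combinatorial model category is replaced by its
underlying $\infty$-category, in which homotopy pullbacks become
pullbacks \cite[\S1.3.4]{HA}. Write $\Spc$ for the $\infty$-category of
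spaces.

We treat two cases at once. In the \emph{unital case} let $D=\Delta$.
In the \emph{non-unital case} let $D=\Delta_{\inj}$, the subcategory of
injective maps; any degeneracies are then forgotten. Put
$J=D\times[1]$. A morphism $F_\bullet:Y_\bullet\to X_\bullet$ of
functors $D^{\op}\to\cC$ is the same as a functor
\[
F:J^{\op}\to\cC,\qquad F([n],0)=X_n,\quad F([n],1)=Y_n .
\]
A subset of $[n]$ used as a subscript denotes the corresponding face.

\begin{Def}[{\cite[\S2.2]{Y}}]
The functor $F$ is relative $2$-Segal if the canonical maps
\begin{align}
X_n&\to X_{\{i,\dots,j\}}\times_{X_{\{i,j\}}}X_{\{0,\dots,i,j,\dots,n\}},
 &&0\le i<j\le n,\label{eq:XX}\\
Y_n&\to X_{\{i,\dots,j\}}\times_{X_{\{i,j\}}}Y_{\{0,\dots,i,j,\dots,n\}},
 &&0\le i<j\le n,\label{eq:XY}\\
Y_n&\to Y_{\{0,\dots,i\}}\times_{Y_{\{i\}}}Y_{\{i,\dots,n\}},
 &&0\le i\le n,\label{eq:YY}
\end{align}
are equivalences. In the unital case we also require that, for
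$0\le i<n$, the $i$th vertex and the degeneracy $s_i$ induce
equivalences
\begin{equation}\label{eq:unit}
X_{n-1}\to X_{\{i\}}\times_{X_{\{i,i+1\}}}X_n,\qquad
Y_{n-1}\to X_{\{i\}}\times_{X_{\{i,i+1\}}}Y_n .
\end{equation}
\end{Def}

Condition \eqref{eq:XX} says that $X_\bullet$ is $2$-Segal and
condition \eqref{eq:YY} that $Y_\bullet$ is $1$-Segal.

\begin{Rem}
In \cite{Y} condition \eqref{eq:unit} is imposed only for $n\ge2$. This
makes no difference. For $n=1$ the first map is always an equivalence.
The second is a retract of its instance $(n,i)=(2,0)$, by means of
$Y_0\xrightarrow{s_0}Y_1\xrightarrow{\partial_1}Y_0$ and
$Y_1\xrightarrow{s_1}Y_2\xrightarrow{\partial_2}Y_1$.
\end{Rem}

\begin{Ex}
Every representable functor $h_e=\Hom_J(-,e)$ is relative $2$-Segal.
Indeed, $h_e$ is either $\varnothing\to\Delta^r$ or the identity
$\Delta^r\to\Delta^r$, where the simplices of
$\Delta^r=\Hom_D(-,[r])$ are the increasing sequences in $[r]$
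(strictly increasing if $D=\Delta_{\inj}$). For $\Delta^r$, conditions
\eqref{eq:XX}--\eqref{eq:YY} hold because a sequence is increasing as
soon as its two pieces are: any two consecutive indices lie in a common
piece. Condition \eqref{eq:unit} says that a sequence whose $i$th and
$(i+1)$st terms agree arises from a unique shorter one by repeating a
term. If $Y_\bullet=\varnothing$, then both sides of each condition
involving $Y_\bullet$ are empty.
\end{Ex}

\subsection{The universal example}

The next result is an instance of the standard procedure of freely
adjoining limits while preserving prescribed ones; compare
\cite[Proposition 5.3.6.2]{HTT}. We prove it directly, enlarging the
universe when forming functor categories.

\begin{Prop}\label{prop:univ}
Every relative $2$-Segal object $F:J^{\op}\to\cC$ factors, up to
equivalence, as
\[
J^{\op}\xrightarrow{\ U\ }\cT\xrightarrow{\ \Phi\ }\cC,
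\]
where $\cT$ has finite limits, $\Phi$ preserves them, and $U$ is
relative $2$-Segal and fully faithful.
\end{Prop}

\begin{proof}
Let $\cR\subset\Fun(J^{\op},\Spc)$ be the full subcategory of relative
$2$-Segal spaces. Define
\[
U:J^{\op}\to\Fun(\cR,\Spc),\qquad e\mapsto\ev_e,
\]
where $\ev_e$ is evaluation at $e$. Limits of functors are computed
pointwise, so $U$ is relative $2$-Segal. By the Example, $h_e$ belongs
to $\cR$, where it corepresents $\ev_e$. Two applications of the Yoneda
lemma give
\[
\Map(\ev_e,\ev_{e'})\simeq\Map(h_{e'},h_e)\simeq\Hom_J(e',e),
\]
so $U$ is fully faithful.

Since $\Map(c,-)$ preserves limits, $c\mapsto\Map(c,F(-))$ is a functor
$\cC^{\op}\to\cR$. Restriction along it is a limit-preserving functor
\[
\Psi:\Fun(\cR,\Spc)\to\Fun(\cC^{\op},\Spc),
\]
and $\Psi\circ U$ is $F$ followed by the Yoneda embedding of $\cC$.
Let $\cT$ be the full subcategory of those $G$ for which $\Psi(G)$ is
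representable. It contains the image of $U$. The Yoneda embedding is
fully faithful and preserves finite limits \cite[\S5.1.3]{HTT}. Hence
$\cT$ is closed under finite limits and $\Psi$ restricts to the
required functor $\Phi$.
\end{proof}

\section{Hall algebras and their modules}

In this section we define the structure maps of the Hall algebra and
the Hall module, and deduce their coherence from Proposition
\ref{prop:univ}.

\subsection{Spans}\label{sec:spans}

There is a monoidal $\infty$-category $\Span(\cC)$ with the same
objects as $\cC$, whose space of morphisms from $A$ to $B$ is the
maximal $\infty$-groupoid in $\cC_{/A\times B}$. Composition is by
pullback and the tensor product is the Cartesian product. A functor
which preserves finite limits induces a monoidal functor on spans, by
termwise application. For these facts see \cite{Ba}, \cite[\S1.2]{Ha}
and \cite[\S3.2]{CHLL}.

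The homotopy bicategory of $\Span(\cC)$ is the bicategory of spans of
\cite[\S4.1]{Y}, without the non-invertible $2$-morphisms, which play
no role here. Thus a $2$-isomorphism is a homotopy class of
equivalences in $\cC_{/A\times B}$.

A transfer structure $(\cS,\cP)$ consists of two classes of morphisms
of $\cC$. A span is admissible if its left leg is in $\cS$ and its
right leg is in $\cP$. We need only the property, presupposed by
Young's statement, that admissible spans and all $2$-isomorphisms
between them form a monoidal subbicategory $\Span(\cS,\cP)$. It holds
when both classes contain the equivalences, are closed under
composition and products, and are stable under pullback along each
other; see \cite[\S2.2]{CY}.

For spans $\sigma$ and $\tau$ write $\sigma\circ_k\tau$ for
$\sigma\circ(\id\otimes\dots\otimes\tau\otimes\dots\otimes\id)$, with
$\tau$ in the $k$th place. A \emph{semigroup} $m:A\otimes A\to A$ and a
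\emph{left module} $\mu:A\otimes M\to M$ come with $2$-isomorphisms
\[
a:m\circ_1m\simeq m\circ_2m,\qquad
\alpha:\mu\circ_1m\simeq\mu\circ_2\mu .
\]
The pentagon axioms say that they induce, along the two sides of the
pentagon, the same $2$-isomorphisms
\begin{equation}\label{eq:pent}
(m\circ_1m)\circ_1m\to(m\circ_2m)\circ_3m,\qquad
(\mu\circ_1m)\circ_1m\to(\mu\circ_2\mu)\circ_3\mu .
\end{equation}
A \emph{monoid} and a \emph{unital module} have in addition a span
$I:\pt\to A$ and $2$-isomorphisms
\[
l:m\circ_1I\simeq\id_A,\qquad r:m\circ_2I\simeq\id_A,\qquad
\iota:\mu\circ_1I\simeq\id_M .
\]
The triangle axioms say that the two sides of the triangle give the
same $2$-isomorphisms
\begin{equation}\label{eq:tri}
(m\circ_1m)\circ_2I\to m,\qquad(\mu\circ_1m)\circ_2I\to\mu .
\end{equation}

\subsection{The Hall module}

Let $F$ be relative $2$-Segal. Restriction to edges and vertices
defines spans
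\begin{align*}
m_n&=\{X_{\{0,1\}}\times\dots\times X_{\{n-1,n\}}
      \leftarrow X_n\rightarrow X_{\{0,n\}}\},\\
\mu_n&=\{X_{\{0,1\}}\times\dots\times X_{\{n-1,n\}}\times Y_{\{n\}}
      \leftarrow Y_n\rightarrow Y_{\{0\}}\}
\end{align*}
for $n\ge0$. The span $m_0=\{\pt\leftarrow X_0\xrightarrow{s_0}X_1\}$
is defined only in the unital case. Note that $m_1$ and $\mu_0$ are
identities. Put $m=m_2$, $I=m_0$ and $\mu=\mu_1$.

\begin{Lem}\label{lem:comp}
The maps \eqref{eq:XX}--\eqref{eq:unit} define $2$-isomorphisms
\[
m_{p+q-1}\simeq m_p\circ_km_q,\qquad
\mu_{p+q-1}\simeq\mu_p\circ_km_q,\qquad
\mu_{p+q}\simeq\mu_p\circ_{p+1}\mu_q,
\]
where $1\le k\le p$ in the first two formulas.
\end{Lem}

\begin{proof}
Identity factors do not affect the pullback, so the three composites
have apexes
\[
X_q\times_{X_{\{k-1,k\}}}X_p,\qquad
X_q\times_{X_{\{k-1,k\}}}Y_p,\qquad
Y_p\times_{Y_{\{p\}}}Y_q .
\]
For $q\ge1$ the first two are the targets of \eqref{eq:XX} and
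\eqref{eq:XY} with $i=k-1$ and $j=i+q$. For $q=0$ they are the targets
of \eqref{eq:unit} with $i=k-1$. The third is the target of
\eqref{eq:YY} with $i=p$. In each case, composing with the legs gives
restriction to the consecutive edges and to the long edge or the end
vertices. These are identities between morphisms of $J$, so $F$
supplies the homotopies which make each map an equivalence of spans.
\end{proof}

The lemma gives the associators of \cite{DK} and \cite{Y},
\[
a:m\circ_1m\simeq m_3\simeq m\circ_2m,\qquad
\alpha:\mu\circ_1m\simeq\mu_2\simeq\mu\circ_2\mu,
\]
and, in the unital case, the unit isomorphisms
\[
l:m\circ_1I\simeq m_1,\qquad r:m\circ_2I\simeq m_1,\qquad
\iota:\mu\circ_1I\simeq\mu_0 .
\]

\begin{Thm}[{\cite[Theorem 4.2]{Y}}]\label{thm:main}
Let $F_\bullet:Y_\bullet\to X_\bullet$ be a relative $2$-Segal object
of $\cC$ for which $m$ and $\mu$ are $(\cS,\cP)$-admissible. Then
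$(X_1,m,a)$ is a semigroup in $\Span(\cS,\cP)$ and $(Y_0,\mu,\alpha)$
is a left module over it. In the unital case, if $I$ is also
admissible, then $I,l,r,\iota$ make $X_1$ a monoid and $Y_0$ a unital
module. The same holds for right modules, with $\mu$ replaced by
\[
\mu^r=\{Y_{\{0\}}\times X_{\{0,1\}}\leftarrow Y_1\rightarrow Y_{\{1\}}\}.
\]
\end{Thm}

\begin{proof}
All spans in the axioms are composites of tensor products of admissible
spans, so it is enough to prove the axioms in $\Span(\cC)$. Write
$F\simeq\Phi\circ U$ as in Proposition \ref{prop:univ}. The spans
$m_n,\mu_n$ and the $2$-isomorphisms of Lemma \ref{lem:comp} are formed
from the given diagram using only finite limits. The monoidal functor
$\Span(\Phi)$ therefore carries those of $U$ to those of $F$, and the
axioms for $U$ imply the axioms for $F$. So we may assume that $F$ is
fully faithful. We claim that then
\begin{equation}\label{eq:rigid}
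\text{each $m_n$ and each $\mu_n$ has a contractible space of
automorphisms.}
\end{equation}

Let $A\leftarrow Z\rightarrow B$ be one of these spans, so that $Z$ is
$X_n$ or $Y_n$. Its space of automorphisms is the fibre of
\[
\Aut(Z)\to\Map(Z,A\times B)
\]
over the structure map. By full faithfulness, the source is
$\Aut_D([n])$, which is a point, and the target is a finite product of
morphism sets of $J$, which is discrete. This proves \eqref{eq:rigid}.

It follows that two parallel $2$-isomorphisms are equal whenever their
target is isomorphic to some $m_n$ or $\mu_n$. By Lemma \ref{lem:comp},
the four targets in \eqref{eq:pent} and \eqref{eq:tri} are isomorphic
to $m_4$, $\mu_3$, $m_2$ and $\mu_1$. Hence all the axioms hold.

For right modules, reverse the order of every ordinal and of every
tensor product. This preserves conditions
\eqref{eq:XX}--\eqref{eq:unit} and the multiplication $m$, and
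exchanges $\mu$ with $\mu^r$.
\end{proof}

\subsection{Higher coherence}

The proof used \eqref{eq:rigid} only for four spans and only on path
components. In full, it gives coherence in all dimensions, by the usual
device of a contractible suboperad. We use non-symmetric
$\infty$-operads as in \cite{GH}.

\begin{Cor}\label{cor:higher}
Let $F$ be relative $2$-Segal. The structures of Theorem \ref{thm:main}
extend to an associative algebra $X_1$ and a left module $Y_0$ in the
monoidal $\infty$-category $\Span(\cC)$, with or without unit according
to the case.
\end{Cor}

\begin{proof}
As before, we may assume that $F$ is fully faithful. In the
non-symmetric $\infty$-operad underlying $\Span(\cC)$, retain the two
colours $X_1$ and $Y_0$ and the path components of the operations $m_n$
and $\mu_n$. These contain the identities and are closed under
composition by Lemma \ref{lem:comp}, so they form a suboperad. By
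\eqref{eq:rigid} each retained component is contractible. The suboperad
is thus an ordinary operad with exactly one operation of each of the
types
\[
(X_1,\dots,X_1)\to X_1,\qquad(X_1,\dots,X_1,Y_0)\to Y_0,
\]
the nullary one being absent in the non-unital case. This is the operad
for an associative algebra with a left module, and its inclusion is the
desired structure. By \eqref{eq:rigid} again, its associators and unit
isomorphisms are $a,\alpha,l,r,\iota$.
\end{proof}

\end{document}
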